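\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large Hausdorff-Young type theorems for the Laplace transform in tube domains and the failure of Fatou's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\centerline{\bf Abstract}

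\noindent
Let $\Lt f$ be the Laplace transform of $f\in L^p(\Om^*)$, a holomorphic function in the tube over a convex cone $\Om\subset\RR^n$. For $1<p<2$ we show that $\Lt:L^p\to L^{p'}(d\mu)$ is bounded if and only if $\mu$ satisfies a one-box condition. This holds for polyhedral cones, Lorentz cones, all three-dimensional cones and their products; for $p<1+1/n$ it holds for every cone. As a consequence, $\Lt f(x+iy)$ converges for almost every $y$ when $x\to0$ in $\Om$ without restriction. For $p=2$ we prove that unrestricted convergence fails, even for bounded functions: if $\Om$ has uncountably many exposed rays, some bounded holomorphic function in the tube diverges at almost every point of the edge. Thus the polydisc is the only symmetric domain of tube type in which the unrestricted Fatou theorem is true.

\bigskip\noindent
{\bf Keywords}: Laplace transform, Hausdorff-Young inequality, Paley-Wiener theory, tube domain, Carleson measure, Fatou theorem, unrestricted convergence.
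\end{quote}

\tableofcontents

\section{Introduction}

Let $\Om\subset\RR^n$ be a nonempty open convex cone whose closure contains no line, and let $\Om^*=\{t:\ x\cdot t>0\ \ \forall x\in\cOm\setminus\{0\}\}$ be the open dual cone. For $f\in L^p(\Om^*)$ the Laplace transform
\begin{equation}
 \Lt f(z)=\int_{\Om^*}f(t)\,e^{-z\cdot t}\,dt
\end{equation}
is holomorphic in the tube $T_\Om=\{z=x+iy:\ x\in\Om,\ y\in\RR^n\}$. For $n=1$ the tube is a half-plane. The orthant gives a model of the polydisc, the Lorentz cone gives the future tube, and the cone of positive definite matrices gives Siegel's half-space.

We study two questions. First, which measures $\mu$ on $T_\Om$ satisfy the Hausdorff-Young inequality
\begin{equation}\label{HY}
 \|\Lt f\|_{L^{p'}(d\mu)}\le C\|f\|_p,\qquad 1<p\le2\,?
\end{equation}
Second, does $\Lt f(x+iy)$ have a limit for almost every $y$ as $x\to0$ in $\Om$ in an arbitrary manner? Such a limit is called {\em unrestricted}.

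In one variable both answers are known. Merzon and Sadov \cite{MS} proved (\ref{HY}) for measures controlled by their two coordinate projections and deduced the maximal Paley-Wiener inequality
\begin{equation}\label{PW}
 \int \sup_{x\in\Om}|\Lt f(x+iy)|^{p'}\,dy\le C\|f\|_p^{p'}.
\end{equation}
Sadov \cite{S} then showed that (\ref{HY}) is equivalent to Carleson's box condition. Other pairs of exponents were treated by Jacob, Partington and Pott \cite{JPP} and by Rydhe \cite{R}. For the pair $(p,p')$, sufficiency follows from the inclusion $\Lt(L^p)\subset H^{p'}$ and Carleson's theorem for the Hardy space, and the case $p=2$ plays no special role.

In several variables the Hardy space theory does not supply the same answers. Carleson \cite{C} showed that the box condition is insufficient in the bidisc. Functions of class $H^p(T_\Om)$ have unrestricted limits almost everywhere when $\Om$ is polyhedral. For general cones the theorem of Stein, G.~Weiss and M.~Weiss \cite{SWW}, \cite[Ch.~III]{SW} gives only {\em restricted} limits, where $x$ stays in a subcone that keeps away from $\partial\Om$. Stein and N.~Weiss \cite{SNW} showed that the restriction cannot be dropped for Poisson integrals of $L^p$ functions over the Lorentz cone. Such examples do not decide the question for holomorphic functions, whose frequencies are confined to the dual cone. We know of no earlier holomorphic counterexample.

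\smallskip
The paper is arranged as follows.

Section~\ref{sec:box} is devoted to Theorem~\ref{thm:box}. It states that for $p<2$ the box condition does characterize (\ref{HY}) on a class of cones which we call factorable. The class contains the polyhedral cones, the Lorentz cones and all cones in $\RR^3$. For $p<1+1/n$ no assumption on the cone is needed. The theorem also covers target exponents $q>p'$.

Section~\ref{sec:app} draws two consequences in the same range: the inequality (\ref{HY}) for well-projected measures, and Theorem~\ref{thm:max}, a nontangential form of (\ref{PW}). The latter yields unrestricted limits almost everywhere.

Section~\ref{sec:fatou} contains the principal result, Theorem~\ref{thm:fatou}. If the cone has uncountably many exposed rays, there is a {\em bounded} function $\Lt f$, with $f\in L^2$, which has no unrestricted limit at almost any point. Hence on a Lorentz cone of dimension $n\ge3$ the inequality (\ref{PW}) is true for $1<p<2$ and false for $p=2$. This section can be read independently of the others.

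\smallskip
Several of our tools have known origins. Lemma~\ref{lem:CK} is a form of the Christ-Kiselev lemma \cite{CK}; an iterated form was applied to maximal Fourier restriction by Bulj and Kova\v{c} \cite{BK}. Factorable cones are modelled on the cone factorizations of Gouveia, Parrilo and Thomas \cite{GPT}. Tree constructions for directional maximal operators appear in the work of Karagulyan \cite{K} and of Bateman and Katz \cite{BaK}. The factor $\log N$ on which Section~\ref{sec:fatou} depends arises in the same way as in the lower bound of Bateman and Volberg \cite{BV} for projections of the four-corner Cantor set. Truncation by outer functions is a standard device in one variable, see e.g.\ Bourgain \cite{B}; here it is applied along a different direction at each step.

\subsection*{Notation and conventions}

\noindent{\em Constants}\\
We write $p'=p/(p-1)$. The letter $C$ stands for a positive constant which may change from line to line. It never depends on $f$ or $\mu$.

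\medskip\noindent{\em Measure}\\
Measures are positive Borel measures, and $|E|$ is Lebesgue measure in $\RR^n$. For $w\in\Om$ define the symmetric convex body
\begin{equation}\label{Pw}
 P_w=\{v:\ w\pm v\in\cOm\}=\{v:\ |v\cdot t|\le w\cdot t\ \ \forall t\in\Om^*\}.
\end{equation}
If $x\in\Om\cap P_w$, then $P_x\subset P_w$. The {\em boxes} in $T_\Om$ and the {\em box constants} of a measure are
\[
 Q(w,y_0)=(\Om\cap P_w)+i(y_0+P_w),\qquad
 [\mu]_\beta=\sup_{w,\,y_0}\frac{\mu(Q(w,y_0))}{|P_w|^{\beta}}.
\]
For $n=1$ these are the usual Carleson boxes, and for the orthant they are products of such boxes.

\medskip\noindent{\em Transforms}\\
Functions on $\Om^*$ are extended by zero, and $\hat f(y)=\int f(t)e^{-iy\cdot t}dt$. The indicator of a set $E$ is $\one_E$.

\section{Hausdorff-Young type inequality under the box condition}
\label{sec:box}

\subsection{Factorable cones}

A {\em rectangle} is a product $A\times B$ of Borel sets $A\subset\Om$, $B\subset\Om^*$. A function $r(x,t)$ on a rectangle has {\em rank at most $d$} if $r(x,t)=X(x)\cdot T(t)$ with Borel maps $X,T$ into $\RR^d$. These maps need not be linear. A {\em positive product} is a function $X(x)T(t)$ with scalar Borel factors $X,T\ge0$.

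\begin{defn}
The cone $\Om$ is {\em factorable} if on $\Om\times\Om^*$
\begin{equation}\label{factor}
 x\cdot t=r_1(x,t)+\dots+r_m(x,t),
\end{equation}
where each $r_j$ is nonnegative and has rank at most $3$.
\end{defn}

\subsection{Examples}

\noindent{\bf Example 1}. Every cone of dimension $n\le3$ is factorable, with $m=1$.

\medskip\noindent{\bf Example 2}. Let $\cOm$ be generated by $v_1,\dots,v_m$. A triangulation gives $x=\sum c_j(x)v_j$ with Borel coefficients $c_j\ge0$. Then $x\cdot t=\sum c_j(x)\,(v_j\cdot t)$, so polyhedral cones are factorable.

\medskip\noindent{\bf Example 3}. Let $\Om=\{(x_0,x'):\ x_0>\|x'\|_r\}$, where $1<r<\infty$. The Lorentz cone is the case $r=2$. The dual cone is $\{t_0>\|t'\|_{r'}\}$. Write $x'=\rho a$ and $t'=\sigma b$, with $\rho,\sigma\ge0$ and $\|a\|_r=\|b\|_{r'}=1$. Then
\[
 x\cdot t=(x_0-\rho)t_0+\rho(t_0-\sigma)
 +\sum_j\rho\sigma\Big(\frac{|a_j|^r}{r}+\frac{|b_j|^{r'}}{r'}+a_jb_j\Big).
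\]
Each term of the last sum has rank at most 3 and is nonnegative by Young's inequality.

\medskip\noindent{\bf Example 4}. Products and invertible linear images of factorable cones are factorable.

\subsection{Characterization of measures}

Let $K(\mu)\in[0,\infty]$ be the norm of $\Lt:L^p(\Om^*)\to L^q(d\mu)$.

\begin{thm}\label{thm:box}
Let $1<p\le2$, $p'\le q<\infty$, and let $\mu$ be a measure on $T_\Om$.

\noindent(a) For every cone, $[\mu]_{q/p'}^{1/q}\le C(n)\,K(\mu)$.

\noindent(b) If $\Om$ is factorable and $q>2$, then
\begin{equation}\label{suff}
 K(\mu)\le C\,[\mu]_{q/p'}^{1/q},
\end{equation}
where $C$ depends only on $n,p,q$ and the number $m$ in (\ref{factor}).

\noindent(c) If $n/p'+1/q<1$, then (\ref{suff}) holds for every cone, with $C=C(n,p,q)$.
\end{thm}

\noindent{\bf Remark}. For $q=p'$ the condition in (b) reads $p<2$, and the one in (c) reads $p<1+1/n$. By Example~1, the estimate in (b) is uniform over all cones in $\RR^3$.

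\subsection{Reduction to rectangles: proof of Theorem~\ref{thm:box}}

We start with (a). Let $B=\{t\in\Om^*:\ w\cdot t\le1\}$ and $f(t)=e^{iy_0\cdot t}\one_B(t)$. If $x+iy\in Q(w,y_0)$ and $t\in B$, then $x\cdot t\le1$ and $|(y-y_0)\cdot t|\le1$. Hence $\Re\Lt f\ge e^{-1}(\cos1)|B|$ on the box, and
\[
 \mu(Q(w,y_0))^{1/q}\le CK(\mu)\,|B|^{-1/p'}.
\]
By (\ref{Pw}), $P_w$ is the polar of the convex hull of $B\cup(-B)$. This hull lies in $\overline B-\overline B$, whose volume is at most $C(n)|B|$. John's ellipsoid theorem now gives $|P_w|\,|B|\ge1/C(n)$, which proves (a).

\smallskip
For (b) and (c) we normalize $[\mu]_{q/p'}\le1$. By Fatou's lemma we may assume that $\mu$ is finite, with compact support in $T_\Om$, and that all functions $f$ vanish outside one fixed ball. Our constants will not depend on these truncations. For a bounded Borel function $k$ on $\Om\times\Om^*$ put
\[
 \Tt_kf(x+iy)=\int k(x,t)f(t)e^{-iy\cdot t}\,dt,
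\]
and let $\|k\|$ be the norm of $\Tt_k$ from $L^p$ to $L^q(d\mu)$. Because of the truncations, $\|k\|<\infty$. The task is to bound $\|e^{-x\cdot t}\|$.

The box condition enters only in the following lemma.

\begin{lem}\label{lem:rect}
If $R\ge1$ and $x\cdot t\le R$ on $A\times B$, then $\|\one_{A\times B}\|\le CR^n$.
\end{lem}

\pf
We may assume that $B$ is bounded and nonempty. Then the set
\[
 D=\{x\in\cOm:\ x\cdot t\le R\ \ \forall t\in B\}
\]
is compact, contains $A$ and spans $\RR^n$. Choose $x_1,\dots,x_n\in D$ with maximal $|\det(x_1,\dots,x_n)|$, and put $w=x_1+\dots+x_n\in\Om$. By Cramer's rule every $x\in D$ equals $\sum c_jx_j$ with $|c_j|\le1$. Thus $A\subset P_w$. Also $|v\cdot t|\le w\cdot t\le nR$ for $v\in P_w$, $t\in B$.

Let $g=\widehat{f\one_B}$. In suitable linear coordinates $P_w$ lies between the balls of radii $1$ and $\sqrt n$, and then $g$ has spectrum in the ball of radius $nR$. The Plancherel-P\'olya inequality gives
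\[
 |P_w|\sum_j\ \sup_{y_j+P_w}|g|^{p'}\le CR^n\|g\|_{p'}^{p'}
\]
for a lattice $\{y_j\}$ such that the sets $y_j+P_w$ cover $\RR^n$. This inequality is invariant under linear changes of coordinates. The boxes $Q(w,y_j)$ cover $A+i\RR^n$, and $q\ge p'$, so
\[
 \int_{A+i\RR^n}|g(y)|^q\,d\mu\le|P_w|^{q/p'}\sum_j\sup_{y_j+P_w}|g|^q
 \le\big(CR^n\|g\|_{p'}^{p'}\big)^{q/p'}.
\]
It remains to apply the Hausdorff-Young inequality to $g$.
\eop

In (b) we have $p<q$. Put $\gamma=(1-2^{1/q-1/p})^{-1}$.

\begin{lem}\label{lem:CK}
Let $a:\Om\to[-\infty,\infty]$ and $b:\Om^*\to\RR$ be Borel functions, and let $E=\{(x,t):\ a(x)<b(t)\}$. Then for every $k$
\[
 \|k\one_E\|\le\gamma\sup_{A\times B\subset E}\|k\one_{A\times B}\|.
\]
The same holds with $\le$, $>$ or $\ge$ in the definition of $E$.
\end{lem}

\pf
Let $\|f\|_p=1$ and let $c$ be a median of $b$ with respect to $|f|^pdt$. The functions $f_-=f\one_{b<c}$ and $f_+=f\one_{b>c}$ have norms at most $2^{-1/p}$. With $A=\{a<c\}$ and $B=\{b\ge c\}$ we have $A\times B\subset E$ and
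\[
 \Tt_{k\one_E}f=\Tt_{k\one_{A\times B}}f+\one_A(x)\,\Tt_{k\one_E}f_-
 +\one_{\Om\setminus A}(x)\,\Tt_{k\one_E}f_+.
\]
The last two terms have disjoint supports, so their sum has norm at most $2^{1/q-1/p}\|k\one_E\|$. Take the supremum over $f$ and move this term to the left. For the relation $\le$ use $A=\{a\le c\}$. The other two cases follow by changing signs.
\eop

\begin{lem}\label{lem:rank}
Let $r\ge0$ have rank at most $3$ on $\Om\times\Om^*$. Then for every $k$
\[
 \|k\|\le4\gamma\,\sup\|k\one_{A\times B}\|,
\]
where the supremum is over the rectangles on which $r$ is a sum of four positive products.
\end{lem}

\pf
Consider any nonnegative function $X(x)\cdot T(t)$ on a rectangle, and let $\Gamma$ be the closed convex cone generated by the values of $T$. Each $X(x)$ is nonnegative on $\Gamma$, so it vanishes on the largest subspace contained in $\Gamma$. After passing to the quotient, we may assume that $\Gamma$ contains no line. If $\dim\Gamma\le2$, then $\Gamma$ is generated by at most two linearly independent vectors. Expanding $T$ in these vectors, we see that {\em a nonnegative function of rank at most 2 is a sum of two positive products}.

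Now let $r=X\cdot T$ and $\dim\Gamma=3$. In suitable coordinates
\[
 T(t)=s(t)\,(1,b(t),h(t)),\qquad s(t)\ge0,\quad (b(t),h(t))\in Z,
\]
where $Z$ is a compact convex plane set on which all the functions $X_1(x)+X_2(x)b+X_3(x)h$ are nonnegative. Split $\Om$ in two according to the sign of $X_3$. By the symmetry $h\mapsto-h$ it suffices to treat the part $X_3\ge0$.

The function $\varphi(b)=\min\{h:(b,h)\in Z\}$ is convex and continuous on a compact interval. So is the nonnegative function
\[
 \psi_x(b)=X_1(x)+X_2(x)b+X_3(x)\varphi(b).
\]
Let $a(x)$ be its least minimum point, and apply Lemma~\ref{lem:CK} to the sets $\{a<b\}$ and $\{a\ge b\}$. For a rectangle inside either set there is one number $c$ lying weakly between $a(x)$ and $b(t)$ for all its points $(x,t)$. On this rectangle
\[
 r=s\,X_3\,\big(h-\varphi(b)\big)+s\,\psi_x(c)+s\,\big(\psi_x(b)-\psi_x(c)\big).
\]
The first two terms are positive products. The third has rank at most 2 and is nonnegative by convexity of $\psi_x$.
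\eop

We can now prove (b). Apply Lemma~\ref{lem:rank} to $r_1,\dots,r_m$ in turn. At the cost of a factor $(4\gamma)^m$, we may restrict the kernel to a rectangle on which $x\cdot t=\sum_{j=1}^{4m}X_j(x)T_j(t)$ with $X_j,T_j\ge0$. There
\[
 e^{-x\cdot t}=\int_{(0,\infty)^{4m}}\ \prod_{j=1}^{4m}\one_{\{T_j(t)\le s_j/X_j(x)\}}\ e^{-|s|}\,ds,
 \qquad |s|=\sum s_j .
\]
For fixed $s$ apply Lemma~\ref{lem:CK} to each factor. We arrive at rectangles on which $x\cdot t\le|s|$. By Lemma~\ref{lem:rect} and Minkowski's inequality,
\[
 \|e^{-x\cdot t}\|\le C(4\gamma)^m\gamma^{4m}\int(1+|s|)^ne^{-|s|}\,ds,
\]
which proves (b).

\smallskip
For (c) we use the polynomial partitioning theorem of Guth and Katz, in the form given in \cite{G}, together with the bound of \cite{W} for the number of components. They state the following. If $\|f\|_p=1$ and $D\ge1$, there is a nonzero polynomial of degree at most $D$ such that the complement of its zero set has at most $CD^n$ components $O$, each with $\int_O|f|^p\le CD^{-n}$. Moreover, every hyperplane meets at most $CD^{n-1}$ of them. Here $C=C(n)$.

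Let $k_s=\one_{\{x\cdot t\le s\}}$ and $A_O=\{x\in\Om:\ x\cdot t\le s\ \ \forall t\in O\}$. For given $x$, a component which misses the hyperplane $x\cdot t=s$ lies on one side of it. H\"older's inequality for the remaining components gives
\[
 |\Tt_{k_s}f|\le\sum_O\one_{A_O}(x)\,|\widehat{f\one_O}(y)|
 +(CD^{n-1})^{1/q'}\Big(\sum_O|\Tt_{k_s}(f\one_O)|^q\Big)^{1/q}.
\]
Since $\sum\|f\one_O\|_p^q\le(CD^{-n})^{q/p-1}$, Lemma~\ref{lem:rect} yields
\[
 \|k_s\|\le CD^n(1+s)^n+CD^{\,n/p'+1/q-1}\,\|k_s\|.
\]
A large $D=D(n,p,q)$ gives $\|k_s\|\le C(1+s)^n$. As $e^{-x\cdot t}=\int_0^\infty k_s\,e^{-s}ds$, part (c) follows.
\eop

\section{Applications}
\label{sec:app}

In this section we assume that
\begin{equation}\label{range}
 1<p<2\ \mbox{ and $\Om$ is factorable},\qquad\mbox{or}\qquad 1<p<1+1/n.
\end{equation}

\subsection{Well-projected measures}

Following \cite{MS}, call $\mu$ well-projected if $\mu(E)\le k_x|E_x|+k_y|E_y|$ for all Borel sets $E\subset T_\Om$, where $E_x$ and $E_y$ are the projections to the real and imaginary subspaces. Both projections of $Q(w,y_0)$ lie in translates of $P_w$, so $[\mu]_1\le k_x+k_y$. Theorem~\ref{thm:box} gives
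\[
 \|\Lt f\|_{L^{p'}(d\mu)}\le C(k_x+k_y)^{1/p'}\|f\|_p .
\]
For $p<2$ this extends the half-plane case of \cite[Theorem~6]{MS} to tubes.

\subsection{A maximal theorem}

For $\alpha\ge0$ put
\[
 \Lt^*_\alpha f(y)=\sup\{|\Lt f(x+i(y+v))|:\ x\in\Om,\ v\in\alpha P_x\}.
\]

\begin{thm}\label{thm:max}
Under the assumption (\ref{range}),
\begin{equation}\label{max}
 \|\Lt^*_\alpha f\|_{p'}\le C(1+\alpha)^{n/p'}\|f\|_p .
\end{equation}
Moreover, for almost every $y$ we have $\Lt f(x+i(y+v))\to\hat f(y)$ as $x\to0$ in $\Om$, uniformly in $v\in\alpha P_x$.
\end{thm}

\pf
By continuity and monotone convergence it suffices to bound the maximum over finitely many pairs $(x_j,v_j)$. Let $j(y)$ be the first index at which it is attained. Let $\mu$ be the image of Lebesgue measure under the map $y\mapsto x_{j(y)}+i(y+v_{j(y)})$. If this point lies in $Q(w,y_0)$, then $P_{x_{j(y)}}\subset P_w$, and hence $y\in y_0+(1+\alpha)P_w$. Thus $[\mu]_1\le(1+\alpha)^n$, and (\ref{max}) follows from Theorem~\ref{thm:box}.

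If $f\in L^1\cap L^p$, then $\Lt f$ is continuous in the closed tube, and $P_x$ shrinks to the origin as $x\to0$. So convergence holds on a dense subspace of $L^p$, and (\ref{max}) extends it to all of $L^p$.
\eop

\section{Case $p=2$: a bounded function without boundary limits}
\label{sec:fatou}

\subsection{The theorem and its finite version}

The ray through a point $\xi\in\cOm\setminus\{0\}$ is {\em exposed} if there is a vector $t_\xi$ such that $\xi\cdot t_\xi=0$, while $x\cdot t_\xi>0$ for all $x\in\cOm$ off the ray.

\begin{thm}\label{thm:fatou}
Suppose that $\cOm$ has uncountably many exposed rays. Then there is $f\in L^2(\Om^*)$ such that $\Lt f$ is bounded in $T_\Om$ and, for almost every $y\in\RR^n$,
\[
 \liminf_{\Om\ni x\to0}|\Lt f(x+iy)|<\limsup_{\Om\ni x\to0}|\Lt f(x+iy)|.
\]
\end{thm}

\noindent{\bf Remark 1}. For such cones $\Lt_0^*$ is not even of weak type $(2,2)$, since a weak type estimate would imply convergence. By the proof of Theorem~\ref{thm:max}, the estimate (\ref{suff}) also fails for $p=q=2$.

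\medskip\noindent{\bf Remark 2}. A symmetric cone which is not linearly equivalent to the orthant has an irreducible factor of rank at least 2. The primitive idempotents of that factor span a continuum of exposed rays. So bounded holomorphic functions on the tube over a symmetric cone have unrestricted limits almost everywhere if and only if the cone is equivalent to the orthant.

\medskip
An {\em exponential polynomial} is a finite sum $H(z)=\sum c_ve^{-z\cdot v}$ with frequencies $v\in\RR^n$. If $\xi\cdot v\ge0$ for all frequencies of $H$, then
\begin{equation}\label{Poisson}
 H(\xi+iy)=\int_\RR H\big(i(y+s\xi)\big)\,\frac{ds}{\pi(1+s^2)},
\end{equation}
as one checks term by term. Theorem~\ref{thm:fatou} will be deduced from the following statement.

\begin{thm}\label{thm:finite}
Let $\Om$ be as in Theorem~\ref{thm:fatou}. There is an absolute constant $c>0$ such that for every large integer $N$ one can find an exponential polynomial $G=\sum c_ve^{-z\cdot v}$ with frequencies in $\Om^*$, and a finite set $\Lambda\subset\Om$, with these properties.

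\noindent(a) $\Re G(iy)>-1$ for all $y$.

\noindent(b) $\sum|c_v|^2\le1/N$.

\noindent(c) The set $E=\{y:\ \max_{x\in\Lambda}\Re G(x+iy)>c\}$ satisfies
\[
 \liminf_{\lam\to\infty}|Y\cap\lam^{-1}E|\ge\frac{\log N}{4N}\,|Y|
 \qquad\mbox{whenever }|Y|<\infty.
\]
\end{thm}

Here is the idea. The terms of $G$ are indexed by a binary tree of depth $N$, and at a given $y$ the terms of appreciable size form a critical branching process. A point $x$ close to an exposed ray suppresses all terms except those on one branch. On that branch it mainly weakens the terms with negative real part. So $\Re G(x+iy)$ is large for some $x$ when the process survives. The variance of the number of offspring depends on $y$ and vanishes linearly on certain hyperplanes. This raises the probability of survival from order $1/N$ to order $(\log N)/N$.

\subsection{A branching construction: proof of Theorem~\ref{thm:finite}}

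Fix $\tau_*\in\Om^*$ and let $S=\{x\in\cOm:\ x\cdot\tau_*=1\}$. This set is compact. The points of $S$ on exposed rays form an uncountable set, so they include a nonempty set $\Xi$ without isolated points. Put
\[
 M=2^N-1,\qquad\delta=10^{-6},\qquad\eps=\delta/N.
\]

\subsubsection{The tree and the phases}

Consider words in the letters $0,1$. The $M$ words $I$ of length $|I|<N$, including the empty word, are {\em nodes}. The words $J$ of length $N$ are {\em leaves}. We write $I\prec J$ if $I$ is a proper initial segment of $J$. List the nodes in order of nondecreasing length; ``earlier'' refers to this list.

Our probability space is the torus with coordinates $\vt\in[-\pi,\pi)$ and $\phi_I$, one for each node. We call these coordinates {\em phases}. Let $\PP$ and $\EE$ denote Haar probability and expectation, and let $\PP_\vt$, $\EE_\vt$ be their versions with $\vt$ fixed. Define indicators by $a_\emptyset=1$ and
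\[
 a_{I0}=a_I\,\one_{\{\cos\phi_I>0\}},\qquad
 a_{I1}=a_I\,\one_{\{\cos(\phi_I-\vt+\pi)>0\}}.
\]
A word is {\em alive} if its indicator equals 1. The two half-circles above overlap in an arc of length $|\vt|$. So for fixed $\vt$ the living words form a Galton-Watson tree, in which the number of offspring has mean 1 and variance $|\vt|/\pi$. Therefore $Z_j=\sum_{|I|=j}a_I$ and $Z=Z_0+\dots+Z_{N-1}$ satisfy
\begin{equation}\label{GW}
 \EE_\vt Z_j=1,\qquad\EE_\vt Z_j^2=1+\frac{j|\vt|}{\pi},\qquad
 \EE_\vt Z=N,\qquad\EE Z^2\le N^3.
\end{equation}

We need polynomial substitutes for $a_I$. Choose a trigonometric polynomial $\chi$ on the circle, of degree $D\ge1$, such that $0\le\chi\le1$, $\chi(\phi)\le4^{-M}$ when $\cos\phi\le0$, and the average of $1-\chi$ over $(-\pi/2,\pi/2)$ is at most $N^{-2}$. Put $m_\emptyset=1$ and
\[
 m_{I0}=m_I\,\chi(\phi_I),\qquad m_{I1}=m_I\,\chi(\phi_I-\vt+\pi).
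\]
Then
\begin{equation}\label{ma}
 0\le m_I\le\max(a_I,4^{-M}),\qquad
 \EE_\vt\,a_I(1-m_I)\le2^{-|I|}/N.
\end{equation}
Finally, choose $\rho>0$ with $(2D+1)^N(e^\rho-1)\le1/N$, and put $\rho_j=(4D+1)^{j-N}\rho$. Note that $D\sum_{l<j}\rho_l\le\rho_j/4$.

We shall choose vectors $\tau_I\in\RR^n$ one at a time, so that $\tau_*$ and the $\tau_I$ are linearly independent over $\mathbb Q$. The substitution
\[
 e^{-i\vt}\mapsto e^{-z\cdot\tau_*},\qquad e^{-i\phi_I}\mapsto e^{-z\cdot\tau_I}
\]
turns a trigonometric polynomial $H$ on the torus into an exponential polynomial, denoted by the same letter. Let $\theta(y)$ be the point with phases $y\cdot\tau_*$ and $y\cdot\tau_I$. Let $H^x$ be obtained from $H$ by multiplying the coefficient of each frequency $v$ by $e^{-x\cdot v}$. Then
\[
 H(x+iy)=H^x(\theta(y)),\qquad (H_1H_2)^x=H_1^xH_2^x .
\]

\begin{lem}\label{lem:outer}
Let $\xi\in S$ and $\eta>0$. Let $g\ge0$ be a continuous function of $\vt$ and of the phases whose vectors have been chosen. There is a trigonometric polynomial $h$ in the same variables, all of whose frequencies satisfy $\xi\cdot v\ge0$, such that
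\[
 |h|\le e^{-g},\qquad|h^\xi|\le1,\qquad
 \EE_\vt|1-h^\xi|^2\le6\,\EE g+\eta\quad\mbox{for every }\vt.
\]
\end{lem}

\pf
Take a real trigonometric polynomial $\tilde g$ with $g<\tilde g<g+\eta/12$. Write $\tilde g=\Gamma_0+\Re\Gamma_+$, where the real polynomial $\Gamma_0$ consists of the terms with $\xi\cdot v=0$, and $\Gamma_+$ is twice the sum of the terms with $\xi\cdot v>0$. The function $\tilde h=\exp(-\Gamma_0-\Gamma_+)$ has modulus $e^{-\tilde g}<e^{-g}\le1$. The difference $\tilde h-e^{-\Gamma_0}$ contains only frequencies with $\xi\cdot v>0$, so it has mean zero. Hence $\EE\tilde h=\EE e^{-\Gamma_0}\ge1-\EE\tilde g$, and
\[
 \EE|1-\tilde h|^2\le2-2\EE\tilde h\le2\EE g+\eta/6.
\]
A long partial sum $h$ of the exponential series for $\tilde h$ therefore satisfies $|h|\le e^{-g}$ and $\EE|1-h|^2\le2\EE g+\eta/3$.

By (\ref{Poisson}), $h^\xi$ is the average of the translates $h(\cdot+\theta(s\xi))$ against $ds/\pi(1+s^2)$. This gives $|h^\xi|\le1$. Since $\xi\cdot\tau_*=1$, the translation adds $s$ to $\vt$. Thus
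\[
 \EE_\vt|1-h^\xi|^2\le\int_\RR\EE_{\vt+s}|1-h|^2\,\frac{ds}{\pi(1+s^2)}\le3\,\EE|1-h|^2,
\]
because the periodized kernel has density $\sum_ke^{-|k|}e^{iks}<3$ with respect to normalized measure on the circle.
\eop

\subsubsection{Choice of the frequencies}

For each node $I$ we construct a term
\begin{equation}\label{GI}
 G_I=\eps\,m_I\,h_I\,e^{-i\phi_I},
\end{equation}
where the polynomial $h_I$ depends only on $\vt$ and the phases of earlier nodes. We also construct relatively open sets $V_I\subset S$ meeting $\Xi$, starting with $V_\emptyset=S$, such that $V_{I0}$ and $V_{I1}$ are disjoint subsets of $V_I$. Put
\[
 u_I=1+\sum_{I'\ {\rm earlier\ than}\ I}\Re G_{I'} .
\]
The following properties will hold for some point $\xi_I\in\Xi\cap V_I$.
\begin{itemize}
\item[(i)] $|G_I|\le\eps\min(m_I,u_I)$ on the torus.
\item[(ii)] All frequencies of $G_I$ lie in $\Om^*$.
\item[(iii)] $|G_I^x|<\eps/M$ for $x\in S\setminus V_I$.
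\item[(iv)] For $\om\in\{0,1\}$ and $x\in V_{I\om}$,
\[
 |x\cdot\tau_I-\om|<\rho_{|I|},\qquad|h_I^x-h_I^{\xi_I}|<1/N .
\]
\end{itemize}

Suppose that all nodes earlier than $I$ have been treated, and let $j=|I|$. By (i), adding one term reduces $u$ at most by half, so $u_I\ge2^{-M}$.

Every frequency $v$ of $m_I$ is a sum of vectors $k(\tau_{I'}-\om\tau_*)$ with $|k|\le D$, one for each initial segment $I'\om$ of $I$. By (iv), $|x\cdot v|\le\rho_j/4$ for $x\in V_I$. The moduli of the coefficients of $m_I$ add up to at most $(2D+1)^N$. By the choice of $\rho$,
\begin{equation}\label{mx}
 |m_I^x-m_I|\le1/N\qquad(x\in V_I).
\end{equation}

Pick $\xi=\xi_I\in\Xi\cap V_I$. Let $h_I$ be given by Lemma~\ref{lem:outer} for $\eta=1/M$ and
\[
 g_I=\log\max(1,\,m_I/u_I).
\]
Then $|m_Ih_I|\le\min(m_I,u_I)$, which is (i). All frequencies $v$ of $m_Ih_I$ satisfy $\xi\cdot v\ge-\rho_j/4$.

For another point $\xi'\in\Xi\cap V_I$ put
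\[
 \tau=\frac{t_\xi}{\xi'\cdot t_\xi}+\frac{\rho_j}{2}\,\tau_*,
 \qquad\mbox{so that}\qquad
 \xi\cdot\tau=\frac{\rho_j}2,\quad\xi'\cdot\tau=1+\frac{\rho_j}2 .
\]
Let $v$ be a frequency of $m_Ih_I$. Then $x\cdot(v+\tau)>0$ on a neighbourhood of $\xi$ in $S$ which does not depend on $\xi'$. As $\xi'\to\xi$, the denominator $\xi'\cdot t_\xi$ tends to $0^+$, so $x\cdot(v+\tau)\to+\infty$ uniformly on compact subsets of $S\setminus\{\xi\}$. Since $\xi$ is not isolated in $\Xi$, we can fix $\xi'$ so close to $\xi$ that (ii) and (iii) hold with $\tau_I=\tau$, and $|h_I^{\xi'}-h_I^{\xi}|<1/N$.

These conditions are open in $\tau$. Let $\tau_I$ be a small perturbation of $\tau$ lying outside the rational span of the earlier vectors. Small disjoint neighbourhoods $V_{I0}\ni\xi$ and $V_{I1}\ni\xi'$ in $V_I$ then satisfy (iv). This completes the step.

\smallskip
Put $G=\sum_IG_I$. For every leaf choose $x_J\in V_J\cap\Om$, and let $\Lambda=\{x_J\}$. By (i), $1+\Re G\ge2^{-M}$, which proves (a). The terms (\ref{GI}) are orthogonal, so (\ref{GW}) and (\ref{ma}) give
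\[
 \EE|G|^2\le\eps^2\sum_I\EE m_I^2\le\eps^2(N+1)\le1/N,
\]
which proves (b).

\subsubsection{Values at the leaves}

The factors $h_I$ were inserted to secure (a). The next lemma, combined with Lemma~\ref{lem:outer}, shows that they stay close to 1 on average.

\begin{lem}\label{lem:cost}
$\sum_I\EE g_I\le3\delta N$.
\end{lem}

\pf
Put $W=\max_I\log^+(1/u_I)$. If $a_I=0$, then $m_I/u_I\le2^{-M}$ by (\ref{ma}). Hence $g_I\le a_IW$ everywhere, and $\sum g_I\le ZW$.

Let $Y_I=\Re G_I/u_I$, so that $u_I$ is the product of $1+Y_{I'}$ over the earlier nodes. By (\ref{GI}) the $Y_I$ are martingale differences. By (i), $|Y_I|\le\eps\max(a_I,2^{-M})$, whence $\sum Y_I^2\le2\eps^2Z$. Since $\log(1+Y)\ge Y-Y^2$ for $|Y|\le1/2$, the function $W$ is at most $2\eps^2Z$ plus the largest modulus of a partial sum of $\sum Y_I$. Doob's inequality and (\ref{GW}) give
\[
 \|W\|_2\le2\eps^2N^{3/2}+2\sqrt{2\eps^2N}\le3\delta N^{-1/2}.
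\]
Therefore $\EE ZW\le N^{3/2}\cdot3\delta N^{-1/2}$.
\eop

For a leaf $J$ and $I\prec J$ let $\om(I,J)$ be the letter that follows $I$ in $J$. Put
\[
 d_I=1-m_I+|1-h_I^{\xi_I}|,\qquad
 \Delta_J=\sum_{I\prec J}d_I,\qquad
 \Sigma_J=\sum_{I\prec J}e^{-\om(I,J)}\cos\phi_I .
\]

\begin{lem}\label{lem:leaf}
$\Re G^{x_J}\ge\eps\,(\Sigma_J-\Delta_J-8)$.
\end{lem}

\pf
If $I\not\prec J$, then $x_J\notin V_I$. By (iii), all such nodes together contribute at most $\eps$ in modulus. If $I\prec J$, then
\[
 G_I^{x_J}/\eps=m_I^{x_J}\cdot h_I^{x_J}\cdot e^{-x_J\cdot\tau_I}\cdot e^{-i\phi_I}.
\]
By (\ref{mx}) and (iv), the first three factors are within $1/N$ of $m_I$, $h_I^{\xi_I}$ and $e^{-\om(I,J)}$, which have modulus at most 1. Also $|m_Ih_I^{\xi_I}-1|\le d_I$. So the product differs from $e^{-\om(I,J)}e^{-i\phi_I}$ by at most $d_I+7/N$. Sum over the $N$ nodes $I\prec J$.
\eop

Call a leaf {\em good} if it is alive, $\Sigma_J\ge N/10$ and $\Delta_J\le N/20$.

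\begin{lem}\label{lem:good}
For large $N$, a good leaf exists with probability at least $(\log N)/(4N)$.
\end{lem}

\pf
Fix $\vt$. Since $\EE_\vt Z_N=1$, the weights $a_J\,d\PP_\vt$ define a probability measure $\mathbb Q$ on pairs consisting of a leaf and a point of the torus. Under $\mathbb Q$ the $N$ pairs $(\om(I,J),\phi_I)$, $I\prec J$, are independent. In each pair the letter is 0 or 1 with equal probability, and the phase is uniform on the corresponding half-circle. Each summand of $\Sigma_J$ is therefore bounded by 1 and has mean
\[
 \frac{1-e^{-1}\cos\vt}{\pi}>\frac15 .
\]
By Chebyshev's inequality, $\mathbb Q(\Sigma_J<N/10)\le100/N$.

The functions $a_I$ and $d_I$ depend only on $\vt$ and the phases earlier than $I$. Given these, the expected number of living leaves below $I$ is $a_I$. So the $\mathbb Q$-mean of $\Delta_J$ equals $\sum_I\EE_\vt\,a_Id_I$. By (\ref{ma}), the Cauchy-Schwarz inequality and Lemmas~\ref{lem:outer} and~\ref{lem:cost}, this is at most
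\[
 1+\Big(\sum_I\EE_\vt a_I\Big)^{1/2}\Big(\sum_I\EE_\vt|1-h_I^{\xi_I}|^2\Big)^{1/2}
 \le1+\sqrt{N(18\delta N+1)}\le\frac N{100}
\]
for large $N$. Thus $\mathbb Q(\Delta_J>N/20)\le1/5$.

It follows that the number $Z'$ of good leaves has $\EE_\vt Z'\ge1/2$. Since $Z'\le Z_N$, the Cauchy-Schwarz inequality and (\ref{GW}) give
\[
 \PP_\vt(Z'>0)\ge\frac{1}{4\,(1+N|\vt|/\pi)} .
\]
The average of the right side over $\vt$ is $\log(1+N)/(4N)$.
\eop

Put $c=\delta/25$. By Lemmas~\ref{lem:leaf} and~\ref{lem:good}, for large $N$ the open subset $O=\{\max_J\Re G^{x_J}>c\}$ of the torus has $\PP(O)\ge(\log N)/(4N)$. Moreover $E=\theta^{-1}(O)$. Rational independence and the Riemann-Lebesgue lemma imply that
\[
 \int_Y\Psi(\theta(\lam y))\,dy\to|Y|\,\EE\Psi\qquad(\lam\to\infty)
\]
for trigonometric polynomials $\Psi$, and hence for all continuous $\Psi$. Approximating $\one_O$ from below by continuous functions gives (c). Theorem~\ref{thm:finite} is proved.
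\eop

\subsection{A Riesz product: proof of Theorem~\ref{thm:fatou}}

Let $N_k=N_0+\lceil k\log^2k\rceil$ with $N_0$ large, and $p_k=(\log N_k)/(8N_k)$. Then
\begin{equation}\label{series}
 \sum1/N_k<\infty,\qquad\sum p_k=\infty .
\end{equation}
Let $G_k$, $\Lambda_k$, $E_k$ be given by Theorem~\ref{thm:finite} for $N=N_k$. Add to $\Lambda_k$ a point $x_k^0\in\Om$ so distant that $|G_k(x_k^0+iy)|\le2^{-k}$ for all $y$. Fix an exhaustion of $\Om$ by compact sets $S_k$. Fix also a nonzero $\varphi\in C_c^\infty(\Om^*)$, and let $\Phi=\Lt\varphi$. This function is entire and bounded in $T_\Om$, and $\Phi(iy)\ne0$ almost everywhere.

We choose numbers $\lam_k$ inductively and define exponential polynomials $\Pi_k$ and $F_k$ by $\Pi_0=F_0=1$ and
\[
 \Pi_k(iy)=\prod_{j\le k}\big(1+\Re G_j(i\lam_jy)\big),\qquad
 F_k(z)=F_{k-1}(z)+\Pi_{k-1}(z)\,G_k(\lam_kz).
\]
By induction, $\Re F_k(iy)=\Pi_k(iy)>0$. Each of the following conditions holds once $\lam_k$ is large enough.

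\begin{enumerate}
\item The frequencies of $F_k-F_{k-1}$ lie in $\Om^*$. Also $|F_k-F_{k-1}|\le2^{-k}$ at all points $x+iy$ with $x\in S_k$ or $x\in\lam_j^{-1}\Lambda_j$, $j<k$. (The frequencies of $G_k$ lie in the open cone $\Om^*$, while $\Pi_{k-1}$ is fixed.)

\item For $x\in\Lambda_k$ we have $|x|/\lam_k\le1/k$ and, for all $y$,
\[
 \big|\Re F_k(x/\lam_k+iy)-\Pi_{k-1}(iy)\big(1+\Re G_k(x+i\lam_ky)\big)\big|\le2^{-k}.
\]
(The polynomials $F_{k-1}$ and $\Pi_{k-1}$ are uniformly continuous near $i\RR^n$, and $G_k$ is bounded in $T_\Om$.)

\item For every $j\le k$, the set $\lam_k^{-1}E_k$ covers at least the fraction $p_k$ of the set
\[
 \{|y|<j\}\setminus\bigcup_{j\le l<k}\lam_l^{-1}E_l .
\]
(This is Theorem~\ref{thm:finite}(c).)

\item The function $w_k(y)=\Phi(iy)G_k(i\lam_ky)$ satisfies $\|w_k\|_2^2\le\|\hat\varphi\|_2^2/N_k$. Its spectrum lies in $\{2R_{k-1}\le|t|\le R_k\}$, where $R_0=1$ and $R_k$ is chosen after $\lam_k$. (The translates of the support of $\varphi$ become disjoint, so Theorem~\ref{thm:finite}(b) applies.)
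\end{enumerate}

By condition 1, the $F_k$ converge locally uniformly to a holomorphic function $F$ in $T_\Om$. By (\ref{Poisson}), $\Re F\ge0$.

By condition 4 and (\ref{series}), the orthogonal series $w=\sum w_k$ converges in $L^2(\RR^n)$, and $\sum|w_k|^2<\infty$ almost everywhere. Take a Schwartz function $\psi$ with $\hat\psi(t)=1$ for $|t|\le1$ and $\hat\psi(t)=0$ for $|t|\ge2$. The $k$th partial sum of the series is the convolution of $w$ with $R_k^n\psi(R_k\,\cdot)$, so the series converges almost everywhere by Lebesgue's differentiation theorem. Hence, for almost every $y$, both $\sum G_k(i\lam_ky)$ and $\sum|G_k(i\lam_ky)|^2$ converge. All factors of $\Pi_k(iy)$ are positive, so for such $y$
\[
 \Pi_k(iy)\to\Pi(y)\in(0,\infty).
\]

Conditions 1 and 2 show that for $x\in\Lambda_k$
\begin{equation}\label{approx}
 \big|\Re F(x/\lam_k+iy)-\Pi_{k-1}(iy)\big(1+\Re G_k(x+i\lam_ky)\big)\big|\le2^{1-k}.
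\end{equation}
By condition 3 and (\ref{series}), almost every $y$ satisfies $\lam_ky\in E_k$ for infinitely many $k$. For these $k$ there is $x\in\Lambda_k$ with $\Re G_k(x+i\lam_ky)>c$. Use (\ref{approx}) first with $x=x_k^0$ and then with this $x$. We obtain, for almost every $y$,
\[
 \liminf_{\Om\ni x\to0}\Re F(x+iy)\le\Pi(y)<(1+c)\,\Pi(y)\le\limsup_{\Om\ni x\to0}\Re F(x+iy).
\]

The function $\Phi e^{-F}$ is thus bounded in $T_\Om$, and its modulus has no unrestricted limit at almost any point. It is dominated by $|\Phi|$, so it belongs to $H^2(T_\Om)$. By the Paley-Wiener theorem for tubes \cite[Ch.~III]{SW}, every function in $H^2(T_\Om)$ equals $\Lt f$ for some $f\in L^2(\Om^*)$. Theorem~\ref{thm:fatou} is proved.
\eop

\noindent{\bf Remark}. Two cases are not settled here. One is the range $1+1/n\le p<2$ for cones that are not factorable. The other is $p=2$ for cones with a countably infinite set of exposed rays.

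\begin{thebibliography}{99}

\bibitem{BaK} M.~Bateman, N.H.~Katz, Kakeya sets in Cantor directions, {\em Math.\ Res.\ Lett.} {\bf 15} (2008), 73--81.

\bibitem{BV} M.~Bateman, A.~Volberg, An estimate from below for the Buffon needle probability of the four-corner Cantor set, {\em Math.\ Res.\ Lett.} {\bf 17} (2010), 959--967.

\bibitem{B} J.~Bourgain, New Banach space properties of the disc algebra and $H^\infty$, {\em Acta Math.} {\bf 152} (1984), 1--48.

\bibitem{BK} A.~Bulj, V.~Kova\v{c}, Multi-parameter maximal Fourier restriction, {\em J.~Fourier Anal.\ Appl.} {\bf 30} (2024).

\bibitem{C} L.~Carleson, A counterexample for measures bounded on $H^p$ for the bi-disc, Mittag-Leffler Report No.~7, 1974.

\bibitem{CK} M.~Christ, A.~Kiselev, Maximal functions associated to filtrations, {\em J.~Funct.\ Anal.} {\bf 179} (2001), 409--425.

\bibitem{GPT} J.~Gouveia, P.A.~Parrilo, R.R.~Thomas, Lifts of convex sets and cone factorizations, {\em Math.\ Oper.\ Res.} {\bf 38} (2013), 248--264.

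\bibitem{G} L.~Guth, A restriction estimate using polynomial partitioning, {\em J.~Amer.\ Math.\ Soc.} {\bf 29} (2016), 371--413.

\bibitem{JPP} B.~Jacob, J.R.~Partington, S.~Pott, On Laplace-Carleson embedding theorems, {\em J.~Funct.\ Anal.} {\bf 264} (2013), 783--814.

\bibitem{K} G.A.~Karagulyan, On unboundedness of maximal operators for directional Hilbert transforms, {\em Proc.\ Amer.\ Math.\ Soc.} {\bf 135} (2007), 3133--3141.

\bibitem{MS} A.~Merzon, S.~Sadov, Hausdorff-Young type theorems for the Laplace transform restricted to a ray or to a curve in the complex plane, arXiv:1109.6085.

\bibitem{R} E.~Rydhe, On Laplace-Carleson embeddings, and $L^p$-mapping properties of the Fourier transform, arXiv:1907.11583.

\bibitem{S} S.~Sadov, Characterization of Carleson measures by the Hausdorff-Young property, arXiv:1111.4603.

\bibitem{SW} E.M.~Stein, G.~Weiss, {\em Introduction to Fourier analysis on Euclidean spaces}, Princeton Univ.\ Press, 1971.

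\bibitem{SWW} E.M.~Stein, G.~Weiss, M.~Weiss, $H^p$ classes of holomorphic functions in tube domains, {\em Proc.\ Nat.\ Acad.\ Sci.\ USA} {\bf 52} (1964), 1035--1039.

\bibitem{SNW} E.M.~Stein, N.J.~Weiss, On the convergence of Poisson integrals, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 140} (1969), 35--54.

\bibitem{W} H.E.~Warren, Lower bounds for approximation by nonlinear manifolds, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 133} (1968), 167--178.

\end{thebibliography}
\end{document}
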